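\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\CC{\mathcal{C}}
\def\eps{\varepsilon}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\begin{document}
\title{Entire functions whose zeros and $1$-points\\ are separated by a line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
Let $f$ be a transcendental entire function of finite lower order with zeros on one side of a line and $1$-points on the other. We show that if the distance from a zero $a$ to the $1$-points is large compared with $1/|a|$, then $f$ has only finitely many critical points or belongs to the Cartwright class. The second alternative can be dropped exactly when the gap between zeros and $1$-points has a divergent logarithmic integral. These results extend a theorem of Bergweiler and Eremenko on sectors. The hypotheses on the distance and on the growth are best possible.
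\end{abstract}

\section{Introduction and results}
Biernacki~\cite{Bie} proved that the zeros and the $1$-points of a transcendental entire function of finite order cannot accumulate in just one direction each, unless the two directions coincide. Finite systems of directions were treated by Bergweiler, Eremenko and Hinkkanen~\cite{BEH}. For sectors, Bergweiler and Eremenko~\cite[Theorem~1.3]{BE} found the following rigidity theorem. Throughout, ``almost all'' means ``all but finitely many''.

\begin{thmx}\label{thmA}
Let two closed sectors $S_0$ and $S_1$ with vertex $0$, each of opening at most $\pi$, have no other common point. If a transcendental entire function $f$ of finite order has almost all zeros in $S_0$ and almost all $1$-points in $S_1$, then
\begin{equation}\label{form}
f(z)=\int_0^z p(t)e^{q(t)}\,dt+c
\end{equation}
with polynomials $p$, $q$ and a constant $c$.
\end{thmx}

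The proof in~\cite{BE} depends on the angular gap between $S_0$ and $S_1$. We show that no such gap is needed, and we determine how much separation is required. Our basic hypothesis is that
\begin{equation}\label{H}
\im a\geq 0\ \text{ for almost all zeros } a,\qquad
\im b\leq 0\ \text{ for almost all $1$-points } b .
\end{equation}
Both zeros and $1$-points may lie on the real axis. In addition we ask that, for every $C>0$, only finitely many pairs $(a,b)$ satisfy
\begin{equation}\label{D}
f(a)=0,\quad f(b)=1\quad\text{and}\quad |a-b|\leq \frac{C}{1+|a|}.
\end{equation}
We call this the \emph{distance condition}. It holds, for instance, if a strip separates the zeros from the $1$-points. Recall that the \emph{Cartwright class} $\CC$ consists of the entire functions $f$ of exponential type with
\[
\int_{-\infty}^\infty\frac{\log^+|f(x)|}{1+x^2}\,dx<\infty .
\]

\begin{theorem}\label{thm1}
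Let $f$ be a transcendental entire function of finite lower order which satisfies~\eqref{H} and the distance condition. Then $f$ has the form~\eqref{form} or $f\in\CC$.
\end{theorem}

The function $\cos z$ shows that the second alternative is needed. It can be dropped if the zeros move away from the real axis fast enough.

\begin{theorem}\label{thm2}
Let $\phi\colon[0,\infty)\to[0,\infty)$ be a non-decreasing function with
\begin{equation}\label{logint}
\int_1^\infty\frac{\phi(t)}{t^2}\,dt=\infty .
\end{equation}
Let $f$ be a transcendental entire function of finite lower order with almost all zeros in $\{x+iy\colon y\geq\phi(|x|)\}$ and almost all $1$-points in $\{x+iy\colon y\leq 0\}$. Then $f$ has the form~\eqref{form}.
\end{theorem}

Theorem~\ref{thmA} follows from the case $\phi(t)=\eps t$, after rotating and possibly replacing $f$ by $1-f$. The next theorem extends the non-existence result~\cite[Theorem~1.1]{BE} from sectors to convex sets.

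\begin{theorem}\label{thm3}
Let $K_0$ and $K_1$ be closed convex sets at positive distance, neither of which contains a line. Let $f$ be a transcendental entire function of finite lower order with almost all zeros in $K_0$ and almost all $1$-points in $K_1$. Then $f$ has the form~\eqref{form}, the degree $d$ of $q$ is even, and each $K_j$ contains a sector of opening $\pi-\pi/d$. In particular, there is no such $f$ if one of the sets contains no sector of opening $\pi/2$.
\end{theorem}

Three examples, to be verified in Section~\ref{examples}, show that Theorems~\ref{thm1} and~\ref{thm2} are sharp. The first one shows that no fixed value of $C$ in~\eqref{D} suffices.

\begin{example}\label{ex1}
For every $C>0$ there is an entire function of order $2$, not of the form~\eqref{form}, such that $\im a\geq C/|a|$ for almost all zeros $a$ and $\im b\leq -C/|b|$ for almost all $1$-points $b$.
\end{example}

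Next, condition~\eqref{logint} is necessary, even if the gap is imposed on both sides.

\begin{example}\label{ex2}
Let $\phi\geq0$ be non-decreasing, and let the integral in~\eqref{logint} converge. Then there is a transcendental $f\in\CC$, not of the form~\eqref{form}, with all zeros in $\{y\geq\phi(|x|)\}$ and all $1$-points in $\{y<-\phi(|x|)\}$.
\end{example}

Finally, both theorems fail under every growth bound which admits infinite lower order.

\begin{example}\label{ex3}
Let $\phi\geq 0$ be non-decreasing with $\phi(t)=o(t)$, and let $\chi(r)\to\infty$ as $r\to\infty$. Then there is an entire function of infinite order with almost all zeros in $\{y>\phi(|x|)\}$ and almost all $1$-points in $\{y<-\phi(|x|)\}$ whose maximum modulus satisfies $\log M(r)\leq r^{\chi(r)}$ for large $r$.
\end{example}

With an angular gap the situation is quite different. Some growth restriction is still needed in Theorem~\ref{thmA}, by~\cite[Theorem~5]{BEH}, but the right one is doubly exponential.

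\begin{theorem}\label{thm4}
Let the sectors in Theorem~\ref{thmA} have openings at most $\theta$, where $0<\theta\leq\pi$. Then the hypothesis of finite order can be replaced by
\begin{equation}\label{growth}
\liminf_{r\to\infty}\frac{\log\log M(r)}{r^{\pi/\theta}}=0 .
\end{equation}
\end{theorem}

This is sharp as well. The Mittag-Leffler function $E_{\theta/\pi}$ is bounded outside the sector $|\arg z|<\theta/2$. So for small $\eps>0$ the zero-free function $\exp(1+\eps E_{\theta/\pi})$ has all its $1$-points in this sector, and it satisfies $\log\log M(r)\sim r^{\pi/\theta}$.

From~\cite{BEH} and~\cite{BE} we take the use of subharmonic limits of rescalings of $f$, together with P\'olya peaks. In those papers, one of the two limit functions is automatically harmonic near each point other than~$0$. Under~\eqref{H} both may have Riesz mass on the real axis, and zeros near the axis may be too sparse to be seen in the limit. These difficulties are overcome in Lemmas~\ref{glue} and~\ref{sparse}. Along the way we show that a function of finite order which satisfies~\eqref{H} alone either belongs to $\CC$ or has $\liminf_{r\to\infty}r^{-2}\log M(r)>0$; see Lemma~\ref{bt}.

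\section{Examples}\label{examples}
We write $z=x+iy$ and denote the open upper and lower half-planes by $H^+$ and $H^-$.

\begin{proof}[Verification of Example~\ref{ex1}]
Put $f(z):=E(z)+g(z)e^{-i\pi z^2}$, where
\[
E(z):=\int_{e^{i\pi/4}z}^{+\infty}e^{-\pi t^2}dt,\qquad
g(z):=20i\,z^{3/2}\sin\bigl(\pi\sqrt z\bigr)+\tfrac12\cos\bigl(\pi\sqrt z\bigr).
\]
The function $f'(z)e^{i\pi z^2}$ is entire of order $1/2$ and hence has infinitely many zeros. So $f$ has order $2$ and is not of the form~\eqref{form}. The asymptotics of the error function give, as $z\to\infty$,
\begin{equation}\label{as}
(g(z)+o(1))e^{-i\pi z^2}=
\begin{cases} f(z)&\text{if } x\geq y,\\ f(z)-1&\text{if } x\leq y.\end{cases}
\end{equation}
Since $e^{-i\pi k^4}=(-1)^k$ for integers $k$, it follows that
\[
f\!\left(k^2+\frac{\zeta}{k^2}\right)\to F(\zeta):=\tfrac12(1+20\pi i\zeta)e^{-2\pi i\zeta}
\]
locally uniformly as $k\to\infty$. The only zero of $F$ is in $H^+$. All $1$-points of $F$ are in $H^-$. Otherwise $\omega=20\pi i\zeta$ would satisfy $\re\omega\leq0$ and $1+\omega=2e^{\omega/10}$. This gives $|\omega|\leq3$ and then $|\omega-1|=2|e^{\omega/10}-1|\leq3/5$, a contradiction.

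Suppose that $z_n\to\infty$ is a sequence of zeros with $\limsup|z_n|y_n\leq0$, or of $1$-points with $\liminf|z_n|y_n\geq0$. If $g(z_n)$ is bounded along a subsequence, then $\sin(\pi\sqrt{z_n})=O(|z_n|^{-3/2})$ there, so that $z_n=k_n^2+\zeta_n/k_n^2$ with integers $k_n$ and bounded $\zeta_n$. This contradicts the properties of $F$. Thus $g(z_n)\to\infty$. By~\eqref{as} we have $x_n<y_n$ in the case of zeros and $x_n>y_n$ in the case of $1$-points. In both cases $\liminf x_ny_n\geq0$. As $|e^{-i\pi z^2}|=e^{2\pi xy}$, we deduce from~\eqref{as} that $f(z_n)\to\infty$, which is absurd.

So $f$ has the required property for some $C>0$. Passing to $f(z/t)$ with $t>0$ multiplies $C$ by $t^2$.
\end{proof}

\begin{proof}[Verification of Example~\ref{ex2}]
We may assume that $\phi$ is unbounded. Constants $C$, $C_1$ will depend only on $\phi$. We have $\phi(t)\leq Ct$ for $t\geq1$. The function $\Phi(r):=\int_1^\infty\phi(4rt)t^{-3}dt$ is non-decreasing, $\Phi(r)\geq\phi(4r)/2$, and $\int_1^\infty\Phi(r)r^{-2}dr<\infty$. Consider a product
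\[
h(z)=\prod_j\frac{\sin\eps_jz}{\eps_jz}=\prod_n\left(1-\frac{z^2}{x_n^2}\right),
\qquad \eps_j>0,\quad \sum_j\eps_j\leq1 .
\]
Here $x_n\geq\pi$, and at most $t$ of the $x_n$ lie in $[0,t]$. Put $y_n:=\phi(x_n)$. Summing over dyadic intervals gives
\[
\sum_n\frac{y_n}{x_n^2}\leq C\quad\text{and}\quad r^2\sum_{x_n>2r}\frac{y_n}{x_n^3}\leq C\Phi(r).
\]
With $a_n:=x_n+iy_n$ we define $F:=\prod_n p_n$, where
\[
p_n(z):=\left(1-\frac z{a_n}\right)\left(1+\frac z{\overline{a_n}}\right)=1-\frac{z^2-2iy_nz}{|a_n|^2}.
\]
Let $r=|z|$ and $Z:=x+i(|y|+\phi(2r))$. If $x_n\leq2r$, then $|p_n(z)|\leq|1-Z^2/x_n^2|$. If $x_n>2r$, then
\[
p_n(z)=\left(1-\frac{z^2}{x_n^2}\right)(1+w),\qquad
\left|w-\frac{2iy_nz}{|a_n|^2}\right|\leq \frac{Cr^2y_n}{x_n^3},
\]
so that $\log|1+w|\leq\re w+|w|^2/2\leq 2|y|y_n/x_n^2+Cr^2y_n/x_n^3$. Also $|1-z^2/x_n^2|\leq|1-Z^2/x_n^2|$. Altogether,
\[
\log|F(z)|\leq\log|h(Z)|-\im Z+C_1|y|+C_1\Phi(r).
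\]
We now choose the $\eps_j$ in the classical way. Let $t_j:=\inf\{t\colon 5C_1\Phi(t)\geq j\}$ and $\eps_j:=e/t_j$ for $j\geq j_0$, with $j_0$ so large that $\sum\eps_j\leq1$. As $|\sin w|\leq e^{|\im w|}\min\{1,|w|\}$ and $|Z|\geq r$, we obtain
\[
\log|h(Z)|-\im Z\leq-5C_1\Phi(r)+O(1).
\]
Therefore $f(z):=\gamma e^{iC_1z}F(z)$ has exponential type, and for small $\gamma>0$ it satisfies $|f(z)|<1$ whenever $y\geq-\phi(|x|)$. Its zeros lie on the curve $y=\phi(|x|)$. A function of exponential type of the form~\eqref{form} which is bounded on $\R$ equals $Ae^{i\sigma z}+B$ with $\sigma\in\R$, so its zeros lie on a horizontal line. This is not the case for $f$.
\end{proof}

\begin{proof}[Verification of Example~\ref{ex3}]
Let $q(z):=\prod_{n\geq1}(1+z^2/t_n^2)$ with $t_n\geq 2^n$, and put $N(r):=\sum_n r^2/(r^2+t_n^2)$. Then $\log q(r)\leq2N(r)\log r+O(1)$ for $r\geq1$, and
\[
|\arg q(z)|\leq 3|y/x|\,N(|x|)\quad\text{for } |y|<|x|/2 .
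\]
If the $t_n$ increase rapidly enough, then $N(r)=o(\chi(r))$ and $N(r)\phi(r)=o(r)$. Since $e^{-q}$ is integrable and Lipschitz on $\R$, the Cauchy integral
\[
J(z):=\frac1{2\pi i}\int_{-\infty}^\infty\frac{e^{-q(t)}}{t-z}\,dt
\]
is bounded in $\C\setminus\R$. Put $A:=\sup|J|+3$, and define $f:=e^q(A-J)$ in $H^-$ and $f:=e^q(A-J)+1$ in $H^+$. By the jump formula, $f$ extends to an entire function. It has no zeros in $H^-$ and no $1$-points in $H^+$. Moreover, $|f|\geq2$ wherever $\re q\geq0$, and in particular if $|y|\leq\phi(|x|)$ and $|x|$ is large. Finally, $\log M(r)=q(r)+O(1)$.
\end{proof}

\section{Preliminary results}\label{lemmas}
We write $D(a,r)$ for an open disk, and put $f^*(z):=\overline{f(\overline z)}$ and
\[
L_0:=\frac{f'}{f},\qquad L_1:=\frac{f'}{f-1}.
\]
The substitution $f\mapsto1-f^*$ preserves~\eqref{H} and the distance condition, and it exchanges the roles of the two half-planes. Arguments ``by symmetry'' refer to this substitution. Zeros are counted with multiplicity.

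We use Schottky's theorem in the form due to Ahlfors~\cite{Ahl}. If a holomorphic function $g$ omits $0$ and $1$ in a domain, and $z$ and $w$ have hyperbolic distance $d$ there (with curvature $-1$), then $\log|g(z)|\leq e^d(7+\log^+|g(w)|)$. For the disk $D(a+R\nu,R)$ with $|\nu|=1$, it follows that $h(s):=7+\log^+|g(a+s\nu)|$ satisfies
\begin{equation}\label{schottky}
\frac{h(t)}{t}\leq4\,\frac{h(s)}{s}\quad\text{for } 0<s\leq t\leq R .
\end{equation}

The following facts can be found in~\cite{GO,Koo,Lev}. A function is of \emph{bounded type} in a domain if it is a quotient of bounded holomorphic functions there. If $\Psi\not\equiv0$ is meromorphic in $\C$ and of bounded type in $H^+$, then its zeros in $H^+$ satisfy the Blaschke condition, $(1+x^2)^{-1}\log|\Psi(x)|$ is integrable on $\R$, and
\begin{equation}\label{btmean}
\int_0^\pi\bigl|\log|\Psi(re^{it})|\bigr|\sin t\,dt=O(r)\quad\text{as } r\to\infty.
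\end{equation}
By a theorem of Krein, an entire function of bounded type in $H^+$ and in $H^-$ belongs to $\CC$. By the theorems of Cartwright and Levinson, the zeros $a\neq0$ of a function $f\not\equiv0$ in $\CC$ satisfy $\sum|\im(1/a)|<\infty$, and their number in $D(0,r)$ is $(\Delta+o(1))r$ for some $\Delta\geq0$. Each of the sectors $|\arg(\pm z)|<\eps$ accounts for half of this density. Moreover,
\begin{equation}\label{cart}
f(z)=e^{-i\sigma z}\Pi(z),\qquad \Pi(z)=cz^m\lim_{R\to\infty}\prod_{0<|a|<R}\left(1-\frac za\right),
\end{equation}
where $\sigma\in\R$ and $\Pi$ has exponential type $\pi\Delta/2$.

Part $(i)$ of our first lemma is a standard fact of Nevanlinna theory in a half-plane; compare~\cite[Chapters~3 and~6]{GO}.

\begin{lemma}\label{bt}
Let $f$ be a transcendental entire function of finite order satisfying~\eqref{H}.
\begin{enumerate}
\item[$(i)$] $L_0$ is of bounded type in $H^-$, and $L_1$ is of bounded type in $H^+$.
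\item[$(ii)$] For some real polynomial $Q$, the function $e^{iQ}(f-1)/f^*$ is of bounded type in $H^+$.
\item[$(iii)$] If $\liminf_{r\to\infty}r^{-2}\log M(r)=0$, then $f\in\CC$.
\end{enumerate}
\end{lemma}
\begin{proof}
After a real translation we have $f(0)\neq0,1$ and $f'(0)\neq0$. Choose an integer $m$ greater than the order. By Hadamard's theorem, $L_0$ differs by a rational function from $z^m\sum_{\im a\geq0}a^{-m}/(z-a)$, where $a$ runs over zeros of $f$. Splitting the real and imaginary parts of $a^{-m}$ according to sign, we write the series as a linear combination of four functions with non-negative imaginary part in $H^-$. Such functions are of bounded type. By symmetry, this proves~$(i)$.

It follows that the zeros $\xi$ of $f'$ satisfy
\begin{equation}\label{blaschke}
\sum_\xi|\im(1/\xi)|<\infty .
\end{equation}
Hence the Hadamard factorization of $f'$ yields
\[
\frac{f'(z)}{(f')^*(z)}=e^{-iQ(z)}\prod_\xi\frac{1-z/\xi}{1-z/\overline\xi}
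\]
with a real polynomial $Q$. The product is a quotient of Blaschke products in $H^+$. Multiplying by $L_0^*/L_1$ gives~$(ii)$.

For $(iii)$ put $g:=f'/f'(0)$. Since $1/f'=1/L_0-1/L_1$, we deduce from $(i)$ that
\begin{equation}\label{logminus}
\int_{-\infty}^\infty\frac{\log^+|1/g(x)|}{1+x^2}\,dx<\infty .
\end{equation}
Choose $R_k\to\infty$ with $\log M(2R_k,g)=o(R_k^2)$. Differentiating the Poisson--Jensen formula twice at $0$, we find that $\sum_{|\xi|<R_k}\xi^{-2}\to-(\log g)''(0)$. As $|\xi|^{-2}=\re(\xi^{-2})+2(\im(1/\xi))^2$, this and~\eqref{blaschke} give $\sum|\xi|^{-2}<\infty$. The corresponding product of genus one has characteristic $o(r^2)$. Using the $R_k$ again, we conclude that
\[
g(z)=e^{\alpha z}\prod_\xi\left(1-\frac z\xi\right)e^{z/\xi}
\quad\text{and}\quad \log M(r,g)=o(r^2).
\]
For $R>0$ the Poisson formula gives
\[
S(R):=\sum_\xi\frac R\pi\int_{-\infty}^\infty\frac{\log|1-x/\xi|}{R^2+x^2}\,dx
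=\frac12\sum_\xi\log\!\left(1+2R\left|\im\frac1\xi\right|+\frac{R^2}{|\xi|^2}\right),
\]
so that $0\leq S(R)<\infty$. For $R>1$ the kernel in the next formula is positive, even and $O(x^{-4})$. We may therefore integrate termwise to obtain
\[
\frac1\pi\int_{-\infty}^\infty\left(\frac1{1+x^2}-\frac1{R^2+x^2}\right)\log|g(x)|\,dx=S(1)-\frac{S(R)}R .
\]
Letting $R\to\infty$ and using~\eqref{logminus}, we see both that $(1+x^2)^{-1}\log^+|g(x)|$ is integrable and that $S(R)=O(R)$. The latter and~\eqref{blaschke} imply that $\log|g(iy)|\leq K|y|$ for some $K>0$ and all real $y$. Let $P$ be the Poisson integral of $\log^+|g|$ in $H^\pm$. The function $\log|g|-P-K|y|$ is subharmonic in each quadrant, non-positive on the axes, and at most $o(|z|^2)$. By the Phragm\'en--Lindel\"of theorem it is non-positive. Thus $f'$ is of bounded type in both half-planes. So is $f=f'/L_0=1+f'/L_1$, and Krein's theorem applies.
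\end{proof}

\begin{lemma}\label{half}
Let $u$ be subharmonic in $\C$, harmonic in $H^+$ and zero in $H^-$, and let $u(z)\leq C(1+|z|)^N$. Then $u=\im Q$ in $H^+$, where $Q$ is a real polynomial of degree at most $N$ with $Q'\geq0$ on $\R$.
\end{lemma}
\begin{proof}
The Riesz measure of $u$ is carried by $\R$, so $u(z)-u(\overline z)$ is harmonic in $\C$ as a distribution. The means of its modulus over $|z|=r$ are $O(r^N)$. Being odd in $y$, it equals $\im Q$ for a real polynomial $Q$ of degree at most $N$. The Riesz measure of $u$ is then $Q'(x)\,dx/(2\pi)$.
\end{proof}

The next three lemmas are local. Let $D$ be a disk with real center and put $D^\pm:=D\cap H^\pm$. Let $g_k$ be holomorphic in $D$, let $T_k>0$ and let $0<\delta_k\leq1$. We call the sequence $(g_k,T_k,\delta_k)$ \emph{admissible in $D$} if the following conditions hold:
\begin{itemize}
\item for large $k$, the function $g_k$ has no zeros in $D^-$ and no $1$-points in $D^+$, and its zeros in $D$ have distance at least $\delta_k$ from its $1$-points in $D$;
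\item $T_k\delta_k\to\infty$;
\item $u_k:=T_k^{-1}\log|g_k|$ and $v_k:=T_k^{-1}\log|g_k-1|$ converge in $L^1_{\rm loc}(D)$ to subharmonic functions $u$ and $v$.
\end{itemize}
We refer to~\cite[Section~3.2]{Hor} for convergence and compactness of subharmonic functions. Put
\[
\psi_k^-:=\frac{g_k'}{T_kg_k}\quad\text{and}\quad\psi_k^+:=\frac{g_k'}{T_k(g_k-1)} .
\]
Admissible sequences have the following properties.
\begin{enumerate}
\item[$(a)$] $u^+=v^+$ and $\max\{u,v\}\geq0$.
\item[$(b)$] In an open set where the $g_k$ have no zeros, and in particular in $D^-$, the function $u$ is harmonic, and $u_k\to u$ and $\psi_k^-\to2\,\partial u/\partial z$ locally uniformly. The same holds for $v_k$ and $\psi_k^+$ in $D^+$.
\item[$(c)$] If $D'\Subset D$, then $g_k$ has $O(T_k)$ zeros $a$ in $D'$. The harmonic function $\log|g_k(z)|-\sum_{a\in D'}\log|z-a|$ and its derivatives are $O(T_k)$ on compact subsets of $D'$. The same holds for $g_k-1$.
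\end{enumerate}
Here $(a)$ and $(b)$ are immediate. Property $(c)$ holds since the Riesz measures converge, so that the harmonic function has norm $O(T_k)$ in $L^1(D')$.

\begin{lemma}\label{glue}
Let $(g_k,T_k,\delta_k)$ be admissible in $D$. Suppose that there are points $z_k^\pm$ in a compact subset of $D^\pm$ such that
\begin{equation}\label{nondeg}
\Lambda_k:=1+\log^+\frac1{|\psi_k^-(z_k^-)|}+\log^+\frac1{|\psi_k^+(z_k^+)|}=o(T_k\delta_k).
\end{equation}
Then there is a harmonic function $w$ in $D$ with $w=u$ in $D^-$, $w=v$ in $D^+$ and $w\geq0$ on $D\cap\R$. The hypothesis holds in particular if $u$ is non-constant in $D^-$ and $v$ is non-constant in $D^+$.
\end{lemma}
\begin{proof}
The last claim follows from~$(b)$. We may assume that $z_k^\pm\to z^\pm\in D^\pm$. Let $D_1\Subset D_2\Subset D_3\Subset D_4\Subset D$ be concentric disks, with $D_1$ arbitrarily close to $D$ and $z^\pm\in D_1$. Put $I:=D_1\cap\R$. We show that
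\begin{equation}\label{count}
g_k'\ \text{ has }\ O(\Lambda_k/\delta_k)\ \text{ zeros in } D_1 .
\end{equation}
We drop the index $k$; the constants $C$ and $K$ do not depend on it. Put $\eta:=c_0\delta$, where $c_0\leq1/20$ is a small positive constant depending only on the disks and on $z^\pm$.

By $(c)$ we have $\psi^-(z)=T^{-1}\sum_{a\in D_4}(z-a)^{-1}+O(1)$ in $D_3$. Since $\im a\geq0$, there is $K\geq1$ such that
\begin{equation}\label{herglotz}
0\leq\frac{|\im z|}T\sum_{a\in D_4}\frac1{|z-a|^2}\leq\im\psi^-(z)+K\quad\text{for } z\in D_3^-.
\end{equation}
Hence $s^-:=\log|1+2iK/\psi^-|$ is superharmonic in $D_3^-$, and
\[
\log^+|1/\psi^-|\leq s^-\leq\log^+|1/\psi^-|+C .
\]
In particular, $s^-\geq0$ and $s^-(z_k^-)\leq C\Lambda$. The function $s^-$ has logarithmic poles at the zeros $\xi$ of $g'$. So it majorizes their Green potential in $D_3^-$. It also majorizes its own Poisson integral in the half-disk $D_2^--i\eta$. Evaluating both at $z_k^-$ gives
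\begin{equation}\label{two}
\sum_{\xi\in D_1^-}|\im\xi|\leq C\Lambda\quad\text{and}\quad\int_Is^-(x-i\eta)\,dx\leq C\Lambda .
\end{equation}
By symmetry there is a function $s^+$ in $D_3^+$ with the corresponding properties. Thus at most $C\Lambda/\eta$ of the zeros $\xi\in D_1$ satisfy $|\im\xi|>\eta$.

For $x\in I$ let $n(x)$ be the number of zeros of $g'$ in $D(x,2\eta)$. The disk $D(x,9\eta)$ has diameter less than $\delta$, so $g$ omits $0$ or $1$ there. Suppose that it omits $0$, and put $z_0:=x-i\eta$. For $|z-z_0|\leq4\eta$ and all zeros $a$ we then have $|z-a|\geq|z_0-a|/2$. Hence, by~\eqref{herglotz},
\[
|\psi^-(z)-\psi^-(z_0)|\leq\frac{8\eta}T\sum_{a\in D_4}\frac1{|z_0-a|^2}+C\leq8|\psi^-(z_0)|+C .
\]
As $D(x,2\eta)\subset D(z_0,3\eta)$, Jensen's formula for $\psi^-$ in $D(z_0,4\eta)$ yields $n(x)\log(4/3)\leq s^-(z_0)+C$. The case that $g$ omits $1$ is symmetric. In either case
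\[
n(x)\log(4/3)\leq s^-(x-i\eta)+s^+(x+i\eta)+C ,
\]
and so $\int_In(x)\,dx\leq C\Lambda$ by~\eqref{two}. Every zero $\xi\in D_1$ with $|\im\xi|\leq\eta$ contributes at least $\eta$ to this integral. This proves~\eqref{count}.

The functions $w_k:=T_k^{-1}\log|g_k'|$ are locally bounded above, by Cauchy's estimate. On a disk of small fixed radius about $z_k^-$, the function $\psi_k^-$ is bounded, and the mean of $s^-$ is at most $C\Lambda_k=o(T_k)$. So $w_k\to u$ in $L^1$ near $z^-$, and similarly $w_k\to v$ in $L^1$ near $z^+$. A subsequence of $(w_k)$ therefore converges to a subharmonic function $w$. By~\eqref{nondeg} and~\eqref{count}, $w$ is harmonic. The identity theorem gives $w=u$ in $D^-$ and $w=v$ in $D^+$.

If $w(x)<0$ at a real point $x$, then near $x$ we have $u=w$ below the axis and, by~$(a)$, $u=0$ above it. A subharmonic function cannot have such a jump.
\end{proof}

\begin{lemma}\label{positive}
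Let $(g_k,T_k,\delta_k)$ be admissible in $D$, and let $u\geq c>0$ in $D$. Then each compact subset of $D$ is free of zeros of $g_k$ for large $k$.
\end{lemma}
\begin{proof}
By $(a)$ and $(b)$, $u_k\to u$ locally uniformly in $D\setminus\R$. So if the claim fails, then after passing to a subsequence and rescaling we may assume that $\overline{D(0,2)}\subset D$ and that $g_k$ has a zero $a_k\to0$.

A theorem of Azarin~\cite{Az1,Az2} says that, for every $\eps>0$ and large $k$, the part of a given compact set where $|u_k-u|>\eps$ can be covered by disks whose radii have sum less than $\eps$. Hence $|g_k|\geq e^{cT_k/2}$ on some circle $|z|=R_k$ with $1\leq R_k\leq2$. Summing over the zeros $a$ and the $1$-points $b$ inside it, we get
\[
\sum a-\sum b=\frac1{2\pi i}\int_{|z|=R_k}\log\!\left(1-\frac1{g_k}\right)dz .
\]
As $\im a\geq0\geq\im b$, we deduce that $\sum|\im a|+\sum|\im b|\leq\tau_k:=4e^{-cT_k/2}$. Applying~\eqref{schottky} in disks of radius $1/4$ tangent to the lines $y=\pm\tau_k$ gives
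\[
7+\log^+|g_k(x+iy)|\geq\tfrac12cT_k(|y|-\tau_k)\quad\text{for } |x|\leq\tfrac14,\ \tau_k<|y|\leq\tfrac14 .
\]
With $\zeta_k:=20(2+i)/(cT_k)$ we thus have $|g_k(a_k\pm\zeta_k)-1|\geq e$ for large $k$, while $|g_k(a_k)-1|=1$. Now $(c)$ yields
\[
2\leq\log\left|\frac{(g_k(a_k+\zeta_k)-1)(g_k(a_k-\zeta_k)-1)}{(g_k(a_k)-1)^2}\right|
=\sum_{|b|<1}\log\left|1-\frac{\zeta_k^2}{(a_k-b)^2}\right|+O\!\left(\frac1{T_k}\right).
\]
Here $|a_k-b|\geq\delta_k$, while $\zeta_k$ and $\im(a_k-b)$ are $o(\delta_k)$. So, uniformly in $b$, the numbers $\zeta_k^2/(a_k-b)^2$ tend to $0$ and their arguments tend to $\arg(3+4i)\in(0,\pi/2)$. Hence all terms of the sum are negative for large $k$, a contradiction.
\end{proof}

If $u$ is harmonic, then $g_k$ has $o(T_k)$ zeros in compact sets. The next lemma improves this to no zeros at all. In the proof we zoom in on a zero until the zeros become visible in the limit.

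\begin{lemma}\label{sparse}
Let $(g_k,T_k,\delta_k)$ be admissible in $D$. Suppose that $u$ is harmonic in $D$ and positive in $D^+$. Then each compact subset of $D$ is free of zeros of $g_k$ for large $k$.
\end{lemma}
\begin{proof}
By $(a)$ and $(b)$, $u_k\to u$ locally uniformly in $D^+$. If the claim fails, we may thus assume that $\overline{D(0,4)}\subset D$ and that $g_k$ has a zero $a_k'\to0$. Move the disk $D(\re a_k'+2i,1)$ downwards until its boundary first meets a zero $a_k$. We obtain a disk $D(a_k+\nu_k,1)\subset H^+$, with $|\nu_k|=1$, in which $g_k$ omits $0$ and $1$. Since $\im a_k\to0$, we have $a_k\to0$ and $\nu_k\to i$. Put $h_k(s):=7+\log^+|g_k(a_k+s\nu_k)|$. By~\eqref{schottky} there is $c>0$ such that
\begin{equation}\label{hopf}
h_k(s)\geq csT_k\quad\text{for } 0<s\leq1 .
\end{equation}

Let $0<\eps\leq1/16$ be a small absolute constant. Below, $C$ denotes absolute constants independent of $\eps$, and $k$ is large. Let $n_k(s)$ be the number of zeros of $g_k$ with $|z-a_k|\leq s$. For small $s$ we have $n_k(s)\geq1>\eps h_k(s)$. Let $s_k$ be the largest $s\leq1$ with $n_k(s)\geq\eps h_k(s)$, and put $M_k:=h_k(s_k)$. Since $n_k(1)=o(T_k)$, it follows from~\eqref{hopf} that $s_k\to0$. The maximality of $s_k$ and~\eqref{schottky} give
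\begin{equation}\label{stop}
n_k(s_k)=\eps M_k\quad\text{and}\quad n_k(ts_k)\leq4\eps tM_k\quad\text{for } 1\leq t\leq1/s_k .
\end{equation}
In particular, $M_k\geq1/\eps\geq16$. Define
\[
G_k(\zeta):=g_k(a_k+s_k\zeta),\qquad U_k:=\frac{\log|G_k|}{M_k},\qquad V_k:=\frac{\log|G_k-1|}{M_k}.
\]

We first show that $U_k$ is close to an affine function. Let $\mu_k$ give mass $1/M_k$ to $(a-a_k)/s_k$ for each zero $a$ of $g_k$ in $D(0,1/2)$, and put
\[
P_k(\zeta):=\int_{|\omega|\leq1}\log|\zeta-\omega|\,d\mu_k(\omega)
+\int_{|\omega|>1}\log\left|\left(1-\frac\zeta\omega\right)e^{\zeta/\omega}\right|d\mu_k(\omega).
\]
From~\eqref{stop} and the inequality $\log|(1-z)e^z|\leq C|z|^{3/2}$ we get $P_k(\zeta)\leq C\eps(1+|\zeta|)^{3/2}$. The mean of $P_k$ over $|\zeta|=t$ is at least $\eps\log t$. So $P_k$ has norm at most $C\eps$ in $L^1(D(0,10))$. By $(c)$ and Taylor's formula there are real affine functions $\ell_k$ such that
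\[
U_k-P_k-\ell_k=O(T_ks_k^2/M_k)=O(s_k)
\]
on compact sets; here we used~\eqref{hopf}. Next, $G_k$ omits $0$ and $1$ on each compact subset of $H^+$ for large $k$, and $U_k(\nu_k)=1-7/M_k$. By the theorems of Schottky and Harnack, $|U_k|\leq C$ in $D(i,1/2)$. Hence the coefficients of $\ell_k$ are bounded by $C$. We conclude that
\begin{equation}\label{affine}
\|U_k-\ell_k\|_{L^1(D(0,10))}\leq C\eps\quad\text{and}\quad U_k(\zeta),\,V_k(\zeta)\leq C(1+|\zeta|)^{3/2},
\end{equation}
the latter on each compact set for large $k$.

Suppose first that $G_k$ omits $1$ in $D(0,4)$ for infinitely many $k$. Let $F_k$ be the branch of $M_k^{-1}\log(1-G_k)$ with $F_k(0)=0$. Then $\re F_k\leq C$ in $D(0,4)$ and $\re F_k(\nu_k)\geq1-8/M_k\geq1/2$. The holomorphic functions $F$ in $D(0,4)$ with $F(0)=0$, $\re F\leq C$ and $\max_{|\zeta|=1}|F|\geq1/2$ form a compact family containing no constant. Thus $F_k(D(0,1))\supset D(0,c_1)$ for an absolute constant $c_1>0$. Every point where $M_kF_k\in2\pi i\Z$ is a zero of $G_k$. Therefore
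\[
\eps M_k=n_k(s_k)\geq c_1M_k/\pi-1\geq(c_1/\pi-\eps)M_k ,
\]
which is false for small $\eps$.

So $G_k$ has a $1$-point in $D(0,4)$ for large $k$. It follows that $y_k:=\im a_k/s_k\in[0,4]$ and $\delta_k':=\delta_k/(4s_k)\leq1$. By~\eqref{hopf},
\[
M_k\delta_k'\geq cT_k\delta_k/4\to\infty .
\]
Along a subsequence, $y_k\to y_0$, $\ell_k\to\ell$, $U_k\to U$ and $V_k\to V$. Then $(G_k(\zeta-iy_k),M_k,\delta_k')$ is admissible in every disk with real center. With $\Omega^\pm:=H^\pm-iy_0$, the function $U$ is harmonic in $\Omega^-$ and in $H^+$, and $V$ is harmonic in $\Omega^+$. Also $U(i)=V(i)=1$. By~\eqref{stop}, the Riesz measure of $U$ gives mass at least $\eps$ to the closed unit disk.

If $U$ equals a constant $\gamma$ in $\Omega^-$, then~\eqref{affine} gives $|\gamma-\ell(i)|\leq C\eps$ and $|U(i)-\ell(i)|\leq C\eps$. So $\gamma\geq1/2$ if $\eps$ is small. By $(a)$ we have $V=\gamma$ in $\Omega^-$. Lemma~\ref{half} with $N=3/2$ shows that $V\geq\gamma$, and hence $U\geq\gamma$, in $\C$. If $V$ is constant in $\Omega^+$, then $U=V=1$ there, and Lemma~\ref{half}, after a reflection, shows that $U\geq1$ in $\C$. Since $G_k(0)=0$, both cases contradict Lemma~\ref{positive}.

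Thus Lemma~\ref{glue} applies. It gives a non-constant harmonic function $w$ in $\C$ with $w=U$ in $\Omega^-$, $w=V$ in $\Omega^+$ and $w\geq0$ on $\partial\Omega^+$. By~\eqref{affine}, $w$ is affine. By $(a)$, $U=w^+$ in $\Omega^+$. As $U$ is harmonic in $H^+$ and $w(i)=1$, we have $w\geq0$ in $H^+$, and hence in all of $\Omega^+$. So $U=w$ is harmonic in $\C$. This is a contradiction.
\end{proof}

Our last lemma is a variant of the Gauss--Lucas argument used in~\cite{BE}.

\begin{lemma}\label{lucas}
Let $f\in\CC$ be transcendental, and let $\alpha>\beta$. If $\im a\geq\alpha$ for almost all zeros $a$ and $\im b\leq\beta$ for almost all $1$-points $b$, then $f$ has positive exponential type.
\end{lemma}
\begin{proof}
Otherwise $f$ has infinitely many zeros, and~\eqref{cart} holds with $\sigma=0$. Thus
\[
\im L_0(z)=\sum_a\frac{\im a-y}{|z-a|^2}.
\]
Fix $\gamma\in(\beta,\alpha)$. Choose a finite set $A$ of zeros which contains all those with $\im a<\alpha$ and satisfies $\sum_A(\im a-\gamma)>0$. Let $y\leq\gamma$ and $z\to\infty$. The terms with $a\notin A$ are positive, and the others have sum $|z|^{-2}\bigl(\sum_A(\im a-y)+o(1+|y|)\bigr)>0$. So $f'$ has only finitely many zeros with $y\leq\gamma$. The same argument for $f-1$ covers $y\geq\gamma$. Since $f'$ has type zero, it is a polynomial, contrary to the hypothesis.
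\end{proof}

\section{Proofs of the Theorems}\label{proofs}
\begin{proof}[Proof of Theorem~\ref{thm1}]
After a real translation we have $f(0)\neq0,1$. Put $T(r):=\log M(r)$. Given $\lambda>1$, we call $r_k\to\infty$ a \emph{$\lambda$-sequence} if $\liminf T(r_k)/r_k^2>0$ and if for every $\eps>0$ there is $C_\eps$ such that
\begin{equation}\label{peak}
\limsup_{k\to\infty}\frac{T(tr_k)}{T(r_k)}\leq C_\eps\max\{t^{\lambda-\eps},t^{\lambda+\eps}\}\quad\text{for all } t>0 .
\end{equation}

\emph{Step 1. The limit functions.}
Let $(r_k)$ be a $\lambda$-sequence, and put $g_k(z):=f(r_kz)$ and $T_k:=T(r_k)$. The functions $u_k$ and $v_k$ are locally bounded above and tend to $0$ at the origin. Along a subsequence they converge to subharmonic functions $u$ and $v$ in $\C$. These satisfy $(a)$, and $(b)$ holds in $H^\pm$. They are bounded above by the right side of~\eqref{peak} with $t=|z|$. By Hartogs' lemma, $u(0)=v(0)=0$ and $\max_{|z|\leq1}u\geq1$. The sub-mean value inequality now gives
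\begin{equation}\label{means}
\int_0^{2\pi}\bigl(|u(re^{it})|+|v(re^{it})|\bigr)\,dt\leq8\pi C_\eps\max\{r^{\lambda-\eps},r^{\lambda+\eps}\}.
\end{equation}
Let $D$ be a disk with real center and $0\notin\overline D$. By~\eqref{H} and the distance condition, $(g_k,T_k,\delta_k)$ is admissible in $D$ for suitable $\delta_k$ with
\begin{equation}\label{delta}
r_k^2\delta_k\to\infty .
\end{equation}
We claim that $\lambda$ is an integer and that, up to symmetry, one of the following holds:
\begin{enumerate}
\item[(I)] $u=w$ in $H^-$ and $v=w$ in $H^+$, where $w(z)=\re(cz^\lambda)$ with $c\neq0$, and $w\geq0$ on $\R$;
\item[(II)] $\lambda$ is odd, $u=v=0$ in $H^-$, and $v(z)=\kappa\im(z^\lambda)$ in $H^+$ with $\kappa>0$.
\end{enumerate}

Suppose that $u$ is non-constant in $H^-$ and $v$ is non-constant in $H^+$. By Lemma~\ref{glue} they fit together to a harmonic function $w$ in $\C\setminus\{0\}$ which is non-negative on the real axis. Applying~\eqref{means} to the Fourier coefficients of $w$, as $r\to0$ and as $r\to\infty$, we obtain~(I).

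Otherwise we may assume by symmetry that $u$ is constant in $H^-$. The constant is $0$ by~\eqref{means}, so $v\leq0$ in $H^-$. If $v<0$ in $H^-$, then comparison with a Green function gives $v(z)\leq-c|y|$ near $0$ in $H^-$, with $c>0$. This contradicts~\eqref{means} since $\lambda>1$. By the maximum principle, $v=0$ in $H^-$. Now Lemma~\ref{half} and~\eqref{means} give~(II).

\emph{Step 2. The order is finite.}
Suppose not. Take a non-integer $\lambda>2$ greater than the lower order, and $R_k\to\infty$ with $T(R_k)\leq R_k^\lambda$. Let $T(r)/r^\lambda$ attain its maximum $m_k$ on $[1,R_k]$ at $r_k$. Then $m_k\to\infty$, and so $r_k\to\infty$. Since $m_kr_k^\lambda\leq T(R_k)\leq R_k^\lambda$, we also have $R_k/r_k\to\infty$. Hence $T(tr_k)\leq t^\lambda T(r_k)$ for each $t>0$ and large $k$. Thus $(r_k)$ is a $\lambda$-sequence, contrary to Step~1.

\emph{Step 3. The growth is regular.}
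From now on we assume that $f\notin\CC$. Then $\liminf T(r)/r^2>0$ by Lemma~\ref{bt}$(iii)$, so the order $\rho$ is at least $2$. Put
\[
\rho^*:=\sup\Bigl\{p\colon\limsup_{r,t\to\infty}\frac{T(tr)}{t^pT(r)}=\infty\Bigr\},\qquad
\rho_*:=\inf\Bigl\{p\colon\liminf_{r,t\to\infty}\frac{T(tr)}{t^pT(r)}=0\Bigr\}.
\]
Drasin and Shea~\cite{DS} showed that $\rho_*\leq\rho\leq\rho^*$, and that for each finite $\lambda\in[\rho_*,\rho^*]$ there are P\'olya peaks of order $\lambda$. These are points $r_k\to\infty$ with $\limsup_kT(tr_k)/T(r_k)\leq t^\lambda$ for all $t>0$. By Step~1, every such $\lambda>1$ is an integer. As in~\cite{BE,BEH}, we conclude that $\rho_*=\rho^*=\rho$ is an integer. By the definition of $\rho_*$ and $\rho^*$, every sequence tending to $\infty$ is then a $\rho$-sequence.

\emph{Step 4. Case {\rm(II)} does not occur.}
Suppose that (II) holds along some sequence $(r_k)$. Then $\rho\geq3$. Let $Q$ be as in Lemma~\ref{bt}$(ii)$. By~\eqref{btmean}, and since $r_k=o(T_k)$, we have
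\[
\frac{\im Q(r_kz)}{T_k}\to v(z)-u(\overline z)=\kappa\im(z^\rho)\quad\text{in } L^1_{\rm loc}(H^+).
\]
Comparing the coefficients of $\im(z^\rho)$, we see that $T_k/r_k^\rho$ has a positive finite limit. Take $D:=D(2,1)$. Since $\rho\geq3$, it follows from~\eqref{delta} that $r_k=o(T_k\delta_k)$. By Lemma~\ref{bt}$(i)$ and~\eqref{btmean}, there are points $z_k^\pm\in D(2\pm i/2,1/4)$ such that $\log|L_0(r_kz_k^-)|$ and $\log|L_1(r_kz_k^+)|$ are $O(r_k)$. So $\Lambda_k=O(r_k)$, and~\eqref{nondeg} holds. Lemma~\ref{glue} yields a harmonic function in $D$ which vanishes in $D^-$ but not in $D^+$. This is impossible.

\emph{Step 5. The critical points.}
Suppose that $f'$ has zeros $\xi_k\to\infty$, and put $r_k:=|\xi_k|$. We may assume that $\xi_k/r_k\to\zeta$ and that (I) holds with $\lambda=\rho$. If $\zeta\in H^\pm$, then $\psi_k^\pm\to c\rho z^{\rho-1}$ uniformly near $\zeta$ by~$(b)$. This contradicts $g_k'(\xi_k/r_k)=0$.

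So $\zeta=\pm1$. Let $D$ be a small disk about $\zeta$. Either $w(\zeta)>0$, or $w$ is a non-zero multiple of $\im(z^\rho)$. In both cases $w$ is positive in $D^+$ or in $D^-$, and by symmetry we may assume the former. By $(a)$ we then have $u=w$ throughout $D$. By Lemma~\ref{sparse}, $g_k$ has no zeros near $\zeta$ for large $k$. Hence $\psi_k^-\to c\rho z^{\rho-1}$ uniformly near $\zeta$, and we reach the same contradiction.

Thus $f'$ has finite order and only finitely many zeros, which gives~\eqref{form}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
By~\eqref{logint}, $\phi$ is unbounded. So for each $C$ only finitely many zeros satisfy $\im a\leq C$, and only finitely many pairs of a zero and a $1$-point satisfy $|a-b|\leq C$. By Theorem~\ref{thm1} we may assume that $f\in\CC$. We show that the function $\Pi$ in~\eqref{cart} is a polynomial.

For large $j$ the annulus $2^j\leq|z|<2^{j+1}$ contains $(\Delta+o(1))2^j$ zeros, each with $\im a\geq\min\{2^{j-1},\phi(2^{j-1})\}$. As $\sum|\im(1/a)|<\infty$, condition~\eqref{logint} forces $\Delta=0$. So $\Pi$ has type zero, and $\sigma\neq0$ by Lemma~\ref{lucas}.

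Let $\sigma>0$, and suppose that $f$ has zeros $a_k\to\infty$. Put $T_k:=|a_k|$ and $g_k(z):=f(T_kz)$. Then $u(z)=\sigma y$ and $v=u^+$. By the first paragraph, in each disk $D$ with real center and $0\notin\overline D$ the sequence is admissible for suitable $\delta_k$. The points $a_k/T_k$ cannot accumulate in $H^+$, by~$(b)$, nor at $\pm1$, by Lemma~\ref{sparse}. This contradiction shows that $\Pi$ is a polynomial.

Let $\sigma<0$. Then $f$ and $f'$ decay exponentially as $y\to+\infty$ on every vertical line. Choose $y_0$ such that all $1$-points satisfy $\im b<y_0$. Applying~\eqref{cart} to $f-1$, we find $K>0$ with $\im L_1\leq K$ for $y\geq y_0$. So $\Psi:=L_1/(L_1-2iK)$ satisfies $|\Psi|\leq1$ there, and it decays exponentially on the imaginary axis. The Phragm\'en--Lindel\"of theorem gives $|\Psi(z)|\leq e^{-c(y-y_0)}$ for some $c>0$. Hence $L_1(z)=O(e^{-cy})$ uniformly for $y\geq y_0+1$. Integrating along vertical lines, we see that $f$ is bounded on the line $y=y_0+1$. So is $\Pi$. Having type zero, $\Pi$ is constant.
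\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
The sets are separated by a strip, so we may assume that $K_0\subset\{y\geq1\}$ and $K_1\subset\{y\leq-1\}$. The directions in which $K_j$ accumulates at $\infty$ form a closed convex cone $C_j$, and $z+C_j\subset K_j$ for $z\in K_j$. By hypothesis, $C_j$ contains no line.

Suppose that $f\in\CC$. If the zeros or the $1$-points had positive density, they would accumulate in both real directions, and $C_0$ or $C_1$ would contain $\R$. So both densities vanish. By~\eqref{cart}, the limits of $r^{-1}\log|f(rz)|$ and $r^{-1}\log|f(rz)-1|$ have the form $\sigma_0y$ and $\sigma_1y$. They satisfy $(a)$, which forces $\sigma_0=\sigma_1=0$. Thus $f$ has type zero, contrary to Lemma~\ref{lucas}.

By Theorem~\ref{thm1}, $f$ has the form~\eqref{form}, with $d\geq1$. For such a function there are $d$ equally spaced sectors of opening $\pi/d$, in each of which $f$ has a finite asymptotic value. For every other value $a$, the $a$-points accumulate in the directions of both boundary rays of that sector; see~\cite[Section~2]{BE}. So both boundary rays lie in $C_0$ or both lie in $C_1$. Hence $d\geq2$, and each of the $d$ sectors is contained in $C_0$ or $C_1$. If $C_j$ contains $m$ of them, then its opening is at least $(2m-1)\pi/d$. This is less than $\pi$, so $m\leq d/2$. It follows that $d$ is even and that $m=d/2$ for both cones.
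\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
We show that $f$ has finite order. We may assume that both sectors have positive opening. Translate $S_j$ along its bisector to a sector $S_j'\supset S_j$ whose boundary has distance $2$ from $S_j$. For large $R$, the function $f$ omits $0$ and $1$ in both components of $\Omega:=\{|z|>R\}\setminus(S_0\cup S_1)$. A point $z\in\Omega$ at distance at least $1$ from $\partial\Omega$ has hyperbolic distance $O(\log|z|)$ from a fixed point of its component. Apply Schottky's theorem to $f$, $1-f$ and their reciprocals. It shows that $\log|f|$ and $\log|f-1|$ are $O(|z|^N)$ at such points, for some $N$. These functions are harmonic in $\Omega$, so $L_0$ and $L_1$ are $O(|z|^N)$ as $z\to\infty$ on $\partial S_0'\cup\partial S_1'$.

Large $z\in S_1'$ have distance at least $1$ from the zeros of $f$. So the Poisson--Jensen formula gives $L_0(z)=O(\log M(4|z|))$ for such $z$. Multiply $L_0$ by a non-zero rational function which has no poles in $S_1'$, cancels the finitely many poles of $L_0$ there, and is $O(|z|^{-N})$ at $\infty$. The product is bounded on $\partial S_1'$. By~\eqref{growth} and the Phragm\'en--Lindel\"of theorem, it is bounded in $S_1'$. Thus $L_0$ grows at most polynomially in $S_1'$. Integrating along circular arcs from $\partial S_1'$, we see that the same holds for $\log|f|$. The same argument applies to $f-1$ in $S_0'$. Hence $f$ has finite order, and Theorem~\ref{thmA} applies.
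\end{proof}

\end{document}
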